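\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{A Short Proof of the Efficient Container Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of the efficient hypergraph container lemma of Balogh and Samotij, in its full $\ell^2$ form and with better constants. The main step is a single averaging argument, which shows that a hypergraph with few independent sets of one size $m$ has containers for all of its independent sets, with fingerprints of fewer than $m$ vertices. Janson's inequality then supplies a suitable $m$. The proof uses neither an algorithm nor induction on the uniformity.
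\end{abstract}

\section{Introduction}

The method of hypergraph containers, introduced by Balogh, Morris, and Samotij~\cite{BMS} and by Saxton and Thomason~\cite{ST}, rests on the following fact. If the edges of a uniform hypergraph are well spread, then each independent set has a small subset, its fingerprint, from which one can read off many vertices that the set avoids. The survey~\cite{survey} describes numerous consequences. In the first proofs, the proportion of avoided vertices decayed superexponentially with the uniformity. Balogh and Samotij~\cite{BS} made this dependence polynomial, by a long analysis of an algorithm guided by convex geometry. The purpose of this paper is to give a simple proof of their result.

Throughout, $\HH$ is a nonempty $s$-uniform hypergraph, with $s \ge 1$, on a set $V$ of $n$ vertices. Edges may be repeated and are always counted with multiplicity. We write $e(\HH)$ for the number of edges, $\II(\HH)$ for the family of independent sets, $\deg T$ for the number of edges containing a set $T$, and $\Delta_t(\HH)$ for the maximum of $\deg T$ over all $t$-element sets $T$.

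All the theorems below have a conclusion of the same form. Say that a family $\II \subseteq \cP(V)$ \emph{admits $(k,\delta)$-containers} if there are a family $\cS$ of subsets of $V$, each of size at most $k$, and maps $g \colon \II \to \cS$ and $f \colon \cS \to \cP(V)$ such that, for all $I, I' \in \II$:
\begin{enumerate}[label=(\alph*)]
\item \label{item:contain}
  $g(I) \subseteq I \subseteq g(I) \cup f(g(I))$;
\item \label{item:small}
  $|f(g(I))| \le (1-\delta)n$;
\item \label{item:consistent}
  if $g(I) \subseteq I'$ and $g(I') \subseteq I$, then $g(I) = g(I')$.
\end{enumerate}
This property persists when $k$ is increased or $\delta$ is decreased. Here is the efficient container lemma in its most familiar form. The stronger, $\ell^2$ form is Theorem~\ref{thm:BS} below.

\begin{thm}[{\cite[Theorem~1.1]{BS}}]
  \label{thm:simple}
  Let $q \in (0,1)$ and $K > 0$. If $qn \ge 10^8 s^6 K$ and
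  \[
    \Delta_t(\HH) \le K \cdot \left(\frac{q}{10^6 s^5}\right)^{t-1} \cdot \frac{e(\HH)}{n}
    \qquad \text{for all } t \in \{1, \dotsc, s\},
  \]
  then $\II(\HH)$ admits $(qn, \delta)$-containers with $\delta = (10^3 s^4 K)^{-1}$.
\end{thm}

Our proof shows that the factors $10^8s^6$, $10^6s^5$, and $10^3s^4$ may be replaced by $16s$, $2s$, and $8s$, respectively.

\subsection{Earlier short proofs}

Short proofs of container lemmas were found by Bernshteyn, Delcourt, Towsner, and Tserunyan~\cite{BDTT} and by Nenadov and Pham~\cite{NP}. Both lose factors that are at least exponential in $s$, so neither yields Theorem~\ref{thm:simple}.

The closest earlier work is that of Campos and Samotij~\cite{CS}, who gave two short proofs with polynomial dependence on $s$. The first analyses an algorithm that maintains a cover of $\HH$ by smaller sets. The second has three ingredients: an algorithm that queries vertices according to their occupancy probabilities in a hard-core model; an inequality that turns these probabilities into a lower bound on the probability that a random subset of a container is independent; and Janson's inequality. We keep the last ingredient and replace the other two by Lemma~\ref{lemma:key}, whose proof consists of one definition and one averaging step.

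The change also matters for the strength of the result. The version of Theorem~\ref{thm:simple} derived in~\cite[Theorem~C]{CS} has $32Ks^2$ in place of $10^6s^5$. It attains the better value $\delta = 1/(2K)$, but its hypothesis is more restrictive than that of Theorem~\ref{thm:simple} once $K$ is much larger than $s^3$. No such factor of $K$ arises here, because the size of the fingerprints in Lemma~\ref{lemma:key} does not grow as $\delta$ shrinks. On the other hand, the main theorems of~\cite{CS} produce almost independent containers without iteration, which we do not attempt. Building on them, Campos and Cheng~\cite{CC} have recently obtained container lemmas whose loss is linear in $s$, or of order $\log s \cdot \log n$. Our aim is simplicity rather than the best dependence on $s$.

\subsection{Organisation of the paper}

Section~\ref{sec:technical} states our main technical result, Theorem~\ref{thm:main}, and checks that it contains both forms of the Balogh--Samotij lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. So that nothing is left to a citation, Section~\ref{sec:prob} includes the standard proof of Janson's inequality.

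\subsection{Acknowledgement}

Several ideas used here are due to others. The use of Janson's inequality to verify the hypothesis of a container statement that does not mention uniformity comes from~\cite{CS}. Fingerprints defined by maximality, rather than by an algorithm, appear in~\cite{BDTT}. Choosing a largest set that violates a geometric sequence of bounds is also the usual way of finding a spread link, as in the work of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}; we use this device with the inequality reversed. Finally, Carenini, Seth, and Yoshida~\cite{CSY} characterised one-sided testability in terms of containers, so the principle that a guarantee about random samples can yield containers is present in their work too. We have not compared their argument with Lemma~\ref{lemma:key} in detail and claim no priority for that principle.

\section{The main technical result}
\label{sec:technical}

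\subsection{A word of motivation}

Containers are normally used to show that a random set is unlikely to be independent. We argue in the opposite direction. Suppose that we draw $m$ random vertices one at a time and keep track of the conditional probability that the final set will be independent. If this probability starts below $(1-\delta)^m$ and ends at $1$, then it has to cross the curve $k \mapsto (1-\delta)^{m-k}$, where $k$ is the number of vertices drawn so far. By Markov's inequality, less than a $(1-\delta)$-proportion of the choices for the next vertex can carry it across. Given an independent set $I$, we therefore select as many of its vertices as we can while ending below the curve. Each remaining vertex of $I$ would cause a crossing, and so it lies in a small set determined by the selected vertices.

\subsection{Degree measures}

Following~\cite{BS,ST}, for $t \in \{1, \dotsc, s\}$, let $\sigma_\HH^{(t)}$ be the vector indexed by the $t$-element sets $T \subseteq V$ whose entries are $\deg T / \big(\binom{s}{t} e(\HH)\big)$; these entries sum to one. Write $\|\cdot\|$ for the Euclidean norm. The hypergraph enters our argument only through the quantity
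\[
  \Lambda_p(\HH)
  = \sum_{\emptyset \ne T \subseteq V} \left(\frac{\deg T}{e(\HH)}\right)^2 p^{1-|T|}
  = \sum_{t=1}^s \binom{s}{t}^2 p^{1-t} \, \big\|\sigma_\HH^{(t)}\big\|^2 .
\]

\subsection{The main technical result}

We shall prove the following statement in Section~\ref{sec:proof}.

\begin{thm}
  \label{thm:main}
  If $p, \delta \in (0,1)$ satisfy
  \begin{equation}
    \label{eq:main}
    4\Lambda_p(\HH) \le \frac{1}{\delta n} \le p,
  \end{equation}
  then $\II(\HH)$ admits $(2pn, \delta)$-containers.
\end{thm}

It has a weaker hypothesis and a stronger conclusion than the main technical result of Balogh and Samotij, which reads as follows.

\begin{thm}[{\cite[Theorem~2.1]{BS}}]
  \label{thm:BS}
  If $p, \delta \in (0,1)$ satisfy
  \begin{equation}
    \label{eq:BS}
    300s^4 \cdot \sum_{t=1}^s \binom{s-1}{t-1} \left(\frac{5000s^3}{p}\right)^{t-1} \big\|\sigma_\HH^{(t)}\big\|^2
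    \le \frac{1}{\delta n} \le \frac{p}{500},
  \end{equation}
  then $\II(\HH)$ admits $(30s^2pn, \delta)$-containers.
\end{thm}

\subsection{The original and simple versions}

\begin{proof}[Derivation of Theorem~\ref{thm:BS} from Theorem~\ref{thm:main}]
  Multiplying the inequalities $\binom{s}{t} \le s\binom{s-1}{t-1}$ and $\binom{s}{t} \le s^t$, we see that
  \[
    4\Lambda_p(\HH) \le 4s^2 \cdot \sum_{t=1}^s \binom{s-1}{t-1} \left(\frac{s}{p}\right)^{t-1} \big\|\sigma_\HH^{(t)}\big\|^2 .
  \]
  Hence \eqref{eq:BS} implies \eqref{eq:main} with the same $p$ and $\delta$. It remains to note that $2pn \le 30s^2pn$.
\end{proof}

\begin{proof}[Derivation of Theorem~\ref{thm:simple} from Theorem~\ref{thm:main}]
  We prove the version with improved constants, so we assume only that $qn \ge 16sK$ and that $\Delta_t(\HH) \le K \big(q/(2s)\big)^{t-1} e(\HH)/n$ for all $t$. Put $p = q/2$ and $\delta = 1/(8sK)$. Since $\Delta_1(\HH) \ge s \cdot e(\HH)/n$, we have $K \ge s$ and thus $\delta < 1$. The degrees of the $t$-element sets sum to $\binom{s}{t} e(\HH)$, and therefore
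  \[
    \Lambda_p(\HH)
    \le \sum_{t=1}^s \binom{s}{t} \frac{\Delta_t(\HH)}{e(\HH)} \, p^{1-t}
    \le \frac{K}{n} \sum_{t=1}^s \binom{s}{t} s^{1-t}
    \le \frac{sK}{n} \sum_{t=1}^s \frac{1}{t!}
    \le \frac{2sK}{n} .
  \]
  As $1/(\delta n) = 8sK/n \le q/2 = p$, condition~\eqref{eq:main} holds, and $\II(\HH)$ admits $(qn,\delta)$-containers.
\end{proof}

\section{Proof}
\label{sec:proof}

\subsection{The key lemma}

The containers are supplied by the following lemma, which makes no reference to edges, degrees, or uniformity.

\begin{lemma}
  \label{lemma:key}
  Let $\II \subseteq \cP(V)$ be closed under taking subsets, let $\delta \in (0,1)$, and let $m \in \{0, \dotsc, n\}$. If a uniformly random $m$-element set $M \subseteq V$ satisfies
  \[
    \Pr(M \in \II) < (1-\delta)^m,
  \]
  then $\II$ admits $(m-1, \delta)$-containers.
\end{lemma}

Its hypothesis will be verified with the following form of Janson's inequality~\cite{Janson}, proved in Section~\ref{sec:prob}. From now on, $R$ denotes the random set that contains each vertex of $V$ independently with probability $p \in (0,1)$.

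\begin{lemma}[Janson's inequality]
  \label{lemma:Janson}
  We have $\Pr\big(R \in \II(\HH)\big) \le \exp\big(-p/\Lambda_p(\HH)\big)$.
\end{lemma}

\subsection{Derivation of Theorem~\ref{thm:main}}

Let $\II = \II(\HH)$. The Cauchy--Schwarz inequality gives $\Lambda_p(\HH) \ge \|\sigma_\HH^{(1)}\|^2 \ge 1/n$, so \eqref{eq:main} forces $\delta \le 1/4$. In particular, $1-\delta \ge e^{-\delta/(1-\delta)} \ge e^{-3\delta/2}$.

By Markov's inequality, $\Pr(|R| \le 2pn) \ge 1/2$. Since \eqref{eq:main} says that $p/\Lambda_p(\HH) \ge 4\delta pn$ and $\delta pn \ge 1$, Lemma~\ref{lemma:Janson} yields
\[
  \Pr\big(R \in \II \bigm| |R| \le 2pn\big) \le 2e^{-4\delta pn} < e^{-3\delta pn} \le (1-\delta)^{2pn}.
\]
The left-hand side is a weighted average of the numbers $\Pr(R \in \II \mid |R| = m)$ over the integers $0 \le m \le \min\{2pn, n\}$. For one such $m$, therefore,
\[
  \Pr\big(R \in \II \bigm| |R| = m\big) < (1-\delta)^{2pn} \le (1-\delta)^m.
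\]
Conditioned on $|R| = m$, the set $R$ is a uniformly random $m$-element subset of $V$, and so Lemma~\ref{lemma:key} completes the proof. \qed

\subsection{Proof of the key lemma}

For every $S \subseteq V$ with $|S| \le m$, let $\pi(S) = \Pr(M \in \II \mid S \subseteq M)$. Call a set $S$ \emph{rare} if $|S| \le m$ and
\[
  \pi(S) < (1-\delta)^{m-|S|}.
\]
By assumption, the empty set is rare. Fix a list of all rare sets in which larger sets precede smaller ones. For $I \in \II$, let $g(I)$ be the first set on the list that is contained in $I$. Let $\cS$ be the image of $g$ and, for $S \in \cS$, define
\[
  f(S) = \big\{ v \in V \setminus S : S \cup \{v\} \text{ is not rare} \big\}.
\]

Property~\ref{item:contain} holds because $g(I)$ is a largest rare subset of $I$. Property~\ref{item:consistent} holds because, if $g(I) \subseteq I'$ and $g(I') \subseteq I$, then neither of $g(I)$ and $g(I')$ can strictly precede the other on the list.

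Now let $S = g(I)$. Since $S \subseteq I$, we have $S \in \II$. If $S$ had $m$ elements, then $\pi(S)$ would equal $1$ and $S$ would not be rare. Hence $|S| \le m-1$. A uniformly random $m$-element superset of $S$ can be generated by adding to $S$ a uniformly random vertex $v \notin S$ and then taking a uniformly random $m$-element superset of $S \cup \{v\}$. Consequently,
\[
  (1-\delta)^{m-|S|} > \pi(S)
  = \frac{1}{n-|S|} \sum_{v \in V \setminus S} \pi\big(S \cup \{v\}\big)
  \ge \frac{|f(S)|}{n} \cdot (1-\delta)^{m-|S|-1}.
\]
Thus $|f(S)| < (1-\delta)n$, which gives property~\ref{item:small}. \qed

\section{Probabilistic inequalities}
\label{sec:prob}

Nothing in this section is new. Harris's inequality~\cite{Harris} states that any two decreasing functions $F, G \colon \cP(V) \to \RR$ satisfy
\[
  \Ex[F(R)G(R)] \ge \Ex[F(R)] \cdot \Ex[G(R)].
\]
When $|V| = 1$, the difference of the two sides is $p(1-p)\big(F(\emptyset)-F(V)\big)\big(G(\emptyset)-G(V)\big) \ge 0$. For larger $V$, condition on whether a fixed vertex lies in $R$, use induction for the other vertices, and apply the one-vertex case to the two conditional expectations, which are again decreasing.

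The following argument is that of Janson~\cite{Janson}.

\begin{proof}[Proof of Lemma~\ref{lemma:Janson}]
  Let $X(U)$ be the number of edges contained in a set $U$ and let $\mu = p^s e(\HH)$. For an edge $A$, let $Y_A(U)$ be the number of edges that intersect $A$ and are contained in $U \cup A$. The functions $X$ and $Y_A$ are increasing and $X(U \cup A) \le X(U) + Y_A(U)$.

  Let $D$ be the average of $\Ex[Y_A(R)]$ over all edges $A$; note that $D \ge 1$. At most $(\deg T)^2$ ordered pairs of edges have intersection $T$, so
  \begin{equation}
    \label{eq:D}
    D = \frac{1}{e(\HH)} \sum_{\substack{A, B \in \HH \\ A \cap B \ne \emptyset}} p^{s-|A \cap B|}
    \le \frac{1}{e(\HH)} \sum_{T \ne \emptyset} (\deg T)^2 \, p^{s-|T|}
    = \frac{\mu \, \Lambda_p(\HH)}{p}.
  \end{equation}

  For $x \ge 0$, put $\psi(x) = \Ex\big[e^{-xX(R)}\big]$. Conditioned on $A \subseteq R$, the set $R$ has the distribution of $R \cup A$. Using first Harris's and then Jensen's inequality, we obtain
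  \begin{align*}
    -\psi'(x) = \Ex\big[X(R) \, e^{-xX(R)}\big]
    & = p^s \sum_{A \in \HH} \Ex\big[e^{-xX(R \cup A)}\big]
      \ge p^s \sum_{A \in \HH} \Ex\big[e^{-xX(R)} e^{-xY_A(R)}\big] \\
    & \ge \psi(x) \cdot p^s \sum_{A \in \HH} \Ex\big[e^{-xY_A(R)}\big]
      \ge \psi(x) \cdot \mu e^{-xD}.
  \end{align*}
  We have $\psi(0) = 1$, and $\psi(x) \to \Pr\big(R \in \II(\HH)\big)$ as $x \to \infty$. Dividing by $\psi(x)$ and integrating thus gives
  \[
    -\log \Pr\big(R \in \II(\HH)\big) \ge \int_0^\infty \mu e^{-xD} \, dx = \frac{\mu}{D} \ge \frac{p}{\Lambda_p(\HH)},
  \]
  where the last step is~\eqref{eq:D}.
\end{proof}

\end{document}
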